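\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{defn}{Definition}

\newcommand{\bh}{\mathbb{H}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[An area proof of the McShane identity]{An area proof of the McShane identity on non-orientable hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of Norbury's McShane identity for hyperbolic surfaces with geodesic boundary. The terms are indexed by the subsurfaces of area $2\pi$ containing a given boundary component, and two applications of the Gauss--Bonnet formula replace the topological case analysis of earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

The lengths of the simple closed geodesics on a hyperbolic surface change when the metric is deformed, but certain series formed from them do not. McShane \cite{McSRem,McSSim} found the first such series, on surfaces with cusps. Mirzakhani \cite{MirSim}, and independently Tan, Wong and Zhang \cite{TWZGen}, extended them to orientable surfaces with geodesic boundary, and Norbury \cite{NorLen} removed the assumption of orientability. The purpose of this paper is to prove Norbury's identity by an argument in which orientability plays no part until the individual terms are evaluated.

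Throughout, $\Sigma$ is a connected complete hyperbolic surface of finite area, orientable or not, bounded by closed geodesics $\beta_1,\dots,\beta_n$ of lengths $L_1,\dots,L_n$. We take $L_1>0$, and for $j>1$ we allow $\beta_j$ to be a cusp, with $L_j=0$. Cusps count as punctures in Euler characteristics and are not part of $\partial\Sigma$. An {\em orthogeodesic} is a geodesic arc perpendicular to the boundary at both ends.

\begin{defn}
A {\em piece} is a connected subsurface $P\subset\Sigma$ of area $2\pi$ which is bounded by closed geodesics and contains $\beta_1$. Its {\em frontier} is $\partial P-\partial\Sigma$. An {\em exit} of $P$ is an embedded orthogeodesic of $P$ from $\beta_1$ to the frontier.
\end{defn}

We begin with the form of the identity that the proof produces. It has only one kind of term. We write $l_{\gamma}$ for the length of a geodesic $\gamma$.

\begin{theorem}\label{th:pieces}
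On every such surface $\Sigma$,
\begin{equation}\label{eq:pieces}
\sum_{P}\Big(L_1-\sum_{e}2\ln\coth\frac{l_e}{2}\Big)=L_1,
\end{equation}
where $P$ runs over the pieces and $e$ over the exits of $P$. The term of each piece is non-negative.
\end{theorem}

Listing the exits turns this into the identity of \cite[Theorem 2]{NorLen}, which for orientable $\Sigma$ is Mirzakhani's.

\begin{theorem}[Norbury]\label{th:main}
Put
\[
R(x,y,z)=x-\ln\frac{\cosh\frac{y}{2}+\cosh\frac{x+z}{2}}{\cosh\frac{y}{2}+\cosh\frac{x-z}{2}},
\]
\[
D(x,y,z)=R(x,y,z)+R(x,z,y)-x,\qquad E(x,y,z)=R(x,2z,y)-\frac{x}{2}.
\]
If $\chi(\Sigma)\neq-1$ then
\begin{equation}\label{eq:main}
\sum_{\{\gamma_1,\gamma_2\}}D(L_1,l_{\gamma_1},l_{\gamma_2})+\sum_{j=2}^n\sum_{\gamma}R(L_1,L_j,l_{\gamma})+\sum_{\nu}\sum_{\mu}E(L_1,l_{\nu},l_{\mu})=L_1.
\end{equation}
Here $\gamma_1,\gamma_2,\gamma,\nu$ run over the two-sided simple closed geodesics in the interior of $\Sigma$ such that $\beta_1,\gamma_1,\gamma_2$ bound a pair of pants, $\beta_1,\beta_j,\gamma$ bound a pair of pants, and $\beta_1,\nu$ bound a M\"obius strip minus a disk. For each $\nu$, the index $\mu$ runs over the one-sided simple closed geodesics in that subsurface.
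\end{theorem}

As in \cite{NorLen}, the terms with the same $\nu$ are added first. If $L_1=0$ then every term of (\ref{eq:main}) vanishes, so assuming $L_1>0$ loses nothing. Huang \cite{HuaMcS} derives a non-trivial identity for a cusp from (\ref{eq:main}) by passing to a limit.

Following McShane and Mirzakhani, one proves such identities by sending rays perpendicularly from $\beta_1$ and stopping each when it meets itself or the boundary. The most direct accounts we know are \cite[\S4.2]{BTIde} and \cite[\S2.2]{HuaMir} for orientable surfaces, and \cite[\S2]{NorLen} and \cite[\S3]{StaMir} in general. They thicken the stopped ray, identify the resulting surface, straighten its boundary, and then analyse the rays inside each type of subsurface. On a non-orientable surface the cases multiply, since the thickened ray may be non-orientable, or may have a boundary curve that bounds a M\"obius strip. Stanford \cite{StaMir} distinguishes seven fates for a ray.

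Our simplification is to keep track of area instead of topological type. Two distinct pieces overlap in area less than $2\pi$, which leaves room only for an annulus around $\beta_1$. Cutting along a stopped ray creates exterior angles of total $2\pi$, whatever the ray does, and this produces a piece. These two observations, which we have not seen used for this purpose, give the decomposition of $\beta_1$. No classification of stopped rays, description of spiralling rays or trace identity is needed, and nothing is assumed from the orientable case.

The other ingredients have earlier sources. Cutting along the stopped ray and taking the convex core appears, for orientable surfaces, in the account of Bridgeman and Tan \cite{BTIde}. They also point out that the Birman--Series theorem \cite{BSGeo} is unnecessary when $L_1>0$. The shadows of Section~\ref{sec:shadows} and the fact that they have full measure are due to Basmajian \cite{BasOrt}; we reprove this fact by a standard argument of Borel--Cantelli type. Terms are computed by subtracting from $L_1$ in \cite{MirSim} and \cite{NorLen}, and the idea of matching arcs with one-sided geodesics in Proposition~\ref{prop:mobius} is Norbury's.

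Section~\ref{sec:rays} proves both theorems, apart from two facts about surfaces of area $2\pi$ which are needed only for Theorem~\ref{th:main} and are checked in Section~\ref{sec:ortho}.

\section{Rays and pieces}\label{sec:rays}

For $p\in\beta_1$, the {\em ray} $r_p$ is the geodesic leaving $\beta_1$ perpendicularly at $p$, continued until it reaches $\partial\Sigma$, or forever if it does not. It {\em escapes} from a piece $P$ if it has an embedded initial segment ending on the frontier of $P$. The {\em gap} of $P$ is the set of $p$ for which $r_p$ does not escape from $P$. We will show that the gaps partition $\beta_1$ up to measure zero, and that their measures are the terms of (\ref{eq:pieces}).

\subsection{Shadows}\label{sec:shadows}
The universal cover of $\Sigma$ is a convex region of $\bh^2$ bounded by countably many geodesic lines. Fix a boundary line $B$ covering $\beta_1$. Let $A$ be another boundary line, at distance $d>0$ from $B$, and consider the perpendicular to $B$ at distance $s$ from the point of $B$ nearest to $A$. By the formulas for trirectangles and right-angled pentagons \cite[\S2.3]{BusGeo}, it meets $A$ exactly when $\sinh s\sinh d<1$, and otherwise its distance $h$ from $A$ satisfies
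\begin{equation}\label{eq:pent}
\cosh h=\sinh s\sinh d.
\end{equation}
So the points of $B$ whose perpendicular meets $A$ form an open interval, the {\em shadow} of $A$, of length
\begin{equation}\label{eq:shadow}
2\arsinh\frac{1}{\sinh d}=2\ln\coth\frac{d}{2}.
\end{equation}
By convexity a perpendicular meets at most one boundary line besides $B$. Hence the shadows are disjoint, and they project injectively to disjoint arcs of $\beta_1$, one for each oriented orthogeodesic starting on $\beta_1$. We call this arc the shadow of the orthogeodesic.

\begin{prop}\label{prop:null}
For almost every $p$ the ray $r_p$ reaches $\partial\Sigma$.
\end{prop}
\begin{proof}
Let $K$ be the compact set left after removing small neighbourhoods of any cusps, and choose $\delta$ so that $K$ lies within distance $\delta$ of $\partial\Sigma$. For $p\in B$ let $N(p)$ be the number of boundary lines $A\neq B$ that come within $\delta$ of the perpendicular at $p$. By (\ref{eq:pent}), each $A$ is counted on an interval of length $2\arsinh(\cosh\delta/\sinh d)$. By concavity of $\arsinh$ this is at most $\cosh\delta$ times the length of the shadow of $A$. The shadows are disjoint, so the periodic function $N$ has mean at most $\cosh\delta$, and is finite almost everywhere.

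Now consider an infinite ray. With countably many exceptions, its lift ends neither at a parabolic fixed point nor at an endpoint of a boundary line. The ray then returns to $K$ at arbitrarily late times, while the distance from its lift to each fixed boundary line tends to infinity. Hence $N(p)=\infty$.
\end{proof}

\begin{prop}\label{prop:gap}
The gap of a piece $P$ has measure $L_1-\sum_e2\ln\coth(l_e/2)$, where $e$ runs over the exits of $P$.
\end{prop}
\begin{proof}
Take shadows in the surface $P$ instead of $\Sigma$. A ray reaches the frontier exactly when it starts in the shadow of an orthogeodesic $e$ of $P$ from $\beta_1$ to the frontier. As $p$ runs through this shadow, the segment of $r_p$ up to the frontier varies smoothly, and one of these segments is $e$. Being embedded is an open condition on $p$. So is failing to be embedded: the two ends lie on different components of $\partial P$, so any double point is a transverse crossing in the interior. As the shadow is connected, either all of the segments are embedded or none is. Thus the complement of the gap is the disjoint union of the shadows of the exits, and (\ref{eq:shadow}) gives its measure.
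\end{proof}

\subsection{Area}
Let $X$ be a connected complete hyperbolic surface of finite area whose boundary is non-empty, compact and piecewise geodesic. We call $X$ {\em convex} if its interior angles are at most $\pi$. Write $\kappa(X)\geq0$ for the sum of the exterior angles at its corners. The Gauss--Bonnet formula reads
\begin{equation}\label{eq:gb}
\area(X)=\kappa(X)-2\pi\chi(X).
\end{equation}
We recall the basic properties of a convex surface, see for example \cite{CEGNot}. Its universal cover is a convex subset of $\bh^2$, so $X$ embeds in $\bh^2/\pi_1X$ and contains all closed geodesics of that surface. A closed geodesic cannot touch a boundary component that has a corner. If $\chi(X)<0$ then $X$ contains the convex core of $\bh^2/\pi_1X$. This {\em core} is a subsurface bounded by closed geodesics, obtained from $X$ by removing a half-open collar of each boundary component that has a corner. By (\ref{eq:gb}) its area is $-2\pi\chi(X)$.

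\begin{prop}\label{prop:disjoint}
Distinct pieces have disjoint gaps.
\end{prop}
\begin{proof}
Given pieces $P\neq P'$, cut $\Sigma$ along both frontiers and let $Q$ be the component containing $\beta_1$. It is convex, because we have cut along closed geodesics. Its interior lies in $P\cap P'$, so $\area(Q)<2\pi$, and (\ref{eq:gb}) gives $\chi(Q)\geq0$. Besides $\beta_1$, it has a boundary component along the cuts. Hence $Q$ is a compact annulus.

Now $Q$ embeds in the hyperbolic cylinder $\bh^2/\pi_1Q$, whose closed geodesic is $\beta_1$. In this cylinder every perpendicular to $\beta_1$ is embedded and leaves every compact set. So every ray has an embedded initial segment ending on one of the two frontiers. That is, it escapes from $P$ or from $P'$.
\end{proof}

\begin{prop}\label{prop:cover}
If $r_p$ reaches $\partial\Sigma$ then $p$ lies in the gap of some piece.
\end{prop}
\begin{proof}
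Let $\xi$ be the segment of $r_p$ up to the first time that it meets itself or returns to $\partial\Sigma$, and cut $\Sigma$ along $\xi$. Each of the two ends of $\xi$ divides an angle of at most $\pi$ in two, which adds $\pi$ to the sum of the exterior angles. So the resulting components $X$ are convex, and
\[
\sum_X\kappa(X)=2\pi.
\]
Each $X$ has positive area, so $\chi(X)\leq0$ by (\ref{eq:gb}).

Remove from $\Sigma$ the core of each $X$ with $\chi(X)<0$, and let $P$ be the closure of what remains. Whether $\chi(X)$ is negative or zero, the part of $X$ that remains has area $\kappa(X)$. Hence $\area(P)=2\pi$.

A boundary component of $X$ without corners is a closed geodesic, so it must be a component of $\partial\Sigma$ that $\xi$ does not meet. The cores are therefore disjoint from $\beta_1\cup\xi$. It follows that $P$ is a subsurface bounded by closed geodesics, that it contains $\beta_1\cup\xi$, and that its frontier misses $\xi$. It is connected because each collar, and each $X$ with $\chi(X)=0$, is adjacent to $\xi$. So $P$ is a piece. An initial segment of $r_p$ ending on its frontier would be strictly longer than $\xi$, and so would not be embedded.
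\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{th:pieces}]
A piece is determined by its frontier, so there are countably many pieces. Their gaps are disjoint by Proposition~\ref{prop:disjoint}, and cover almost all of $\beta_1$ by Propositions~\ref{prop:null} and~\ref{prop:cover}. Their measures, given by Proposition~\ref{prop:gap}, therefore add up to $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A piece $P$ has $\chi(P)=-1$ by (\ref{eq:gb}), so $P\neq\Sigma$ and its frontier is non-empty. Having at least two boundary components, $P$ is a pair of pants or a M\"obius strip minus a disk. Conversely, every subsurface named in the theorem is a piece; note that $\gamma_1=\gamma_2$ would force $\chi(\Sigma)=-1$. It remains to read off the terms of (\ref{eq:pieces}) from Propositions~\ref{prop:pants} and~\ref{prop:mobius} below.

A pair of pants with frontier $\gamma_1\cup\gamma_2$ has two exits, and contributes
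\[
L_1-\big(L_1-R(L_1,l_{\gamma_1},l_{\gamma_2})\big)-\big(L_1-R(L_1,l_{\gamma_2},l_{\gamma_1})\big)=D(L_1,l_{\gamma_1},l_{\gamma_2}).
\]
A pair of pants bounded by $\beta_1$, $\beta_j$ and the frontier $\gamma$ has one exit, and contributes
\[
L_1-\big(L_1-R(L_1,L_j,l_{\gamma})\big)=R(L_1,L_j,l_{\gamma}).
\]
A M\"obius strip minus a disk with frontier $\nu$ has an exit for each of its two one-sided simple closed geodesics $\mu$, and contributes
\[
L_1-\sum_{\mu}\big(L_1-R(L_1,2l_{\mu},l_{\nu})\big)=\sum_{\mu}E(L_1,l_{\nu},l_{\mu}).\qedhere
\]
\end{proof}

\section{Embedded orthogeodesics}\label{sec:ortho}

Here we find the exits of the two kinds of piece. Both statements are known, and we include their proofs.

\begin{prop}\label{prop:pants}
In a pair of pants with boundary lengths $x>0$, $y\geq0$ and $z>0$, exactly one embedded orthogeodesic joins the first boundary component to the third. Its length $d$ satisfies $2\ln\coth(d/2)=x-R(x,y,z)$.
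\end{prop}
\begin{proof}
There is one homotopy class of embedded arcs joining two given boundary components. Its orthogeodesic is one of the three seams that cut the pair of pants into two right-angled hexagons, with one side reduced to an ideal vertex if $y=0$. The hexagon formula \cite[\S2.4]{BusGeo} is
\[
\sinh\tfrac{x}{2}\sinh\tfrac{z}{2}\cosh d=\cosh\tfrac{y}{2}+\cosh\tfrac{x}{2}\cosh\tfrac{z}{2},
\]
and hence
\[
\coth^2\frac{d}{2}=\frac{\cosh d+1}{\cosh d-1}=\frac{\cosh\frac{y}{2}+\cosh\frac{x+z}{2}}{\cosh\frac{y}{2}+\cosh\frac{x-z}{2}}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:mobius}
Let $M$ be a hyperbolic M\"obius strip minus a disk, with boundary geodesics $\beta$ and $\nu$. Then $M$ contains exactly two one-sided simple closed geodesics. They correspond bijectively to the embedded orthogeodesics from $\beta$ to $\nu$, and the length $d$ of the orthogeodesic corresponding to $\mu$ satisfies
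\[
2\ln\coth(d/2)=l_{\beta}-R(l_{\beta},2l_{\mu},l_{\nu}).
\]
\end{prop}
\begin{proof}
Cutting $M$ along a one-sided simple closed geodesic $\mu$ gives a pair of pants with boundary lengths $l_{\beta}$, $2l_{\mu}$, $l_{\nu}$. By Proposition~\ref{prop:pants}, exactly one embedded orthogeodesic from $\beta$ to $\nu$ misses $\mu$, and it has the stated length. Conversely, cutting $M$ along such an orthogeodesic gives a compact convex surface with $\chi=0$ and a single boundary component, which has corners. This is a M\"obius strip. It contains exactly one simple closed geodesic, which is one-sided and lies in its interior. So disjointness defines the bijection.

The count is classical, cf.\ \cite{SchCom}. View $M$ as a projective plane with two small holes. The line through the holes consists of two segments, and any line missing the holes crosses just one of them. Lines crossing different segments are one-sided simple curves that are not homotopic in $M$, so there are at least two geodesics $\mu$. For the upper bound, the orientable double cover of $M$ is a four-holed sphere. Its interior simple closed geodesics are labelled by slopes in $\bq\cup\{\infty\}$, on which homeomorphisms act through $PGL(2,\bz)$, see \cite[\S2.2]{FMPri}. The deck involution reverses orientation, so it acts by a matrix of determinant $-1$ and fixes at most two slopes. The preimages of distinct $\mu$ have distinct fixed slopes, so there are at most two.
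\end{proof}

\begin{thebibliography}{99}

\bibitem{BasOrt} A. Basmajian, {\em The orthogonal spectrum of a hyperbolic manifold}, Amer. J. Math. {\bf 115} (1993), 1139--1159.

\bibitem{BSGeo} J. S. Birman and C. Series, {\em Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology {\bf 24} (1985), 217--225.

\bibitem{BTIde} M. Bridgeman and S. P. Tan, {\em Identities on hyperbolic manifolds}, arXiv:1309.3578.

\bibitem{BusGeo} P. Buser, {\em Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics {\bf 106}, Birkh\"auser, 1992.

\bibitem{CEGNot} R. D. Canary, D. B. A. Epstein and P. Green, {\em Notes on notes of Thurston}, in: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. {\bf 111}, Cambridge Univ. Press, 1987, 3--92.

\bibitem{FMPri} B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton Univ. Press, 2012.

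\bibitem{HuaMir} Y. Huang, {\em Mirzakhani's recursion formula on Weil--Petersson volume and applications}, arXiv:1509.06880.

\bibitem{HuaMcS} Y. Huang, {\em McShane-type identities for quasifuchsian representations of nonorientable surfaces}, arXiv:1802.03069.

\bibitem{McSRem} G. McShane, {\em A remarkable identity for lengths of curves}, Ph.D. thesis, University of Warwick, 1991.

\bibitem{McSSim} G. McShane, {\em Simple geodesics and a series constant over Teichm\"uller space}, Invent. Math. {\bf 132} (1998), 607--632.

\bibitem{MirSim} M. Mirzakhani, {\em Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. {\bf 167} (2007), 179--222.

\bibitem{NorLen} P. Norbury, {\em Lengths of geodesics on non-orientable hyperbolic surfaces}, Geom. Dedicata {\bf 134} (2008), 153--176; arXiv:math/0612128.

\bibitem{SchCom} M. Scharlemann, {\em The complex of curves on non-orientable surfaces}, J. London Math. Soc. (2) {\bf 25} (1982), 171--184.

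\bibitem{StaMir} D. Stanford, {\em A Mirzakhani recursion for non-orientable surfaces}, arXiv:2303.04049.

\bibitem{TWZGen} S. P. Tan, Y. L. Wong and Y. Zhang, {\em Generalizations of McShane's identity to hyperbolic cone-surfaces}, J. Differential Geom. {\bf 72} (2006), 73--112.

\end{thebibliography}

\end{document}
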